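\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\rn}{\bm}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\R}{\mathbb R_+}
\newcommand{\N}{\mathbb N_+}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\Smp}{\operatorname{Smp}}

\title{Exchangeable Random Measures in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1990 Kallenberg described all jointly exchangeable random measures on the quadrant $\R^2$. His theorem later became the foundation of the theory of sparse exchangeable graphs and graphexes. To our knowledge, the corresponding problem for $\R^d$ has remained open for every $d\geq 3$.

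We solve it in all dimensions. Every jointly exchangeable locally finite random measure on $\R^d$ is obtained by evaluating a theon, in the sense of Coregliano and Razborov, on a nested system of Poisson processes. The graphon, star and dust terms of the planar formula turn out to correspond to the three preorders on two points. In dimension $d$ there is one kind of atom for each preorder on at most $d$ points.

We also give a necessary and sufficient condition for the representing series to converge, identify the extreme and the separately exchangeable laws, and determine all sampling limits of sparse $k$-uniform hypergraphs.
\end{abstract}

\section{Introduction}

A random structure whose law ignores the names of its vertices is generated by independent noise attached to finite sets of vertices. This is the Aldous--Hoover theorem~\cite{Ald81,Hoo}, and it holds for relations of every arity. Its combinatorial side is equally complete. It runs from graphons through the hypergraphons of Elek and Szegedy~\cite{ElS} to the \emph{theons} of Coregliano and Razborov~\cite{CR}, which represent the limits of models of any universal relational theory. All these objects are dense or trivial.

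Sparse structures appear when vertices are named by points of the half-line $\R$ and the permutations are replaced by measure preserving maps. A graph then becomes a point process in $\R^2$. Kallenberg~\cite{Kal90},~\cite[Chapter~9]{Kal05}, answering a conjecture of Aldous~\cite[\S 15]{Ald85}, found all locally finite random measures on $\R^2$ with this symmetry. After the work of Caron and Fox~\cite{CaF}, his theorem was developed into the theory of \emph{graphexes}~\cite{VR,BCCH,Jan}. Borgs, Chayes, Cohn and Veitch~\cite{BCCV} showed that graphexes are the limits of sparse graphs under vertex sampling.

This theory has been confined to the plane. In higher dimension the exchangeable measures on the \emph{bounded} cube were described by Casukhela~\cite{Cas}, but we know of no representation on $\R^d$ for any $d\geq3$, even for simple point processes. One difficulty is already visible for $d=2$. Besides a graphon part, the formula has \emph{stars}, whose leaves exist only through their centre, and \emph{dust}, that is, edges whose two ends exist only together. For triples, a leaf can have leaves of its own, or belong to a pair of centres, or be joined to the other leaves of its centre by a private random graph. One has to find the complete list of such phenomena and then prove that they interact only through independent noise.

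\medskip\noindent
{\bf Our contributions.}
We prove a representation theorem on $\R^d$ for every $d$. The idea that we take from~\cite{CR} is to treat all kinds of relations at once, as measurable objects on cubes with one coordinate for each set of vertices, and to reach new situations by interpreting them in one that is already understood. Here we extract from the measure a hierarchy of vertices, interpret the hierarchy in a pure set, and take the theon of the resulting dense structure. All the sparsity is carried by Poisson labels that are independent of this theon. The paper~\cite{CR} itself treats only dense objects and does not consider measures on $\R^d$.

Section~\ref{sec:prel} fixes notation and recalls the dense and the planar theory. In Section~\ref{sec:nested} we define \emph{nested theons} and state the two main results: existence (Theorem~\ref{thm:existence}) and the criterion for local finiteness (Theorem~\ref{thm:finite}).

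The proofs occupy the next three sections. Section~\ref{sec:anchors} contains the main new step. We show that the intersection of all edges through a vertex is a finite set of a kind that occurs only locally finitely often. Section~\ref{sec:existence} deduces existence from this, and Section~\ref{sec:finite} proves the criterion.

In Section~\ref{sec:ergodic} we characterize the extreme laws and the separately exchangeable ones. In Section~\ref{sec:sampling} we determine the sampling limits of $k$-uniform hypergraphs, extending~\cite{BCCV} from $k=2$ to all $k$. Section~\ref{sec:conclusion} lists some open problems.

\medskip
The proofs use Hoover's theorem, de Finetti's theorem and standard facts on Poisson processes and random measures. They do not use the planar theorem. Several ingredients have close relatives in earlier work:
\begin{itemize}
\item randomly permuting short intervals is the method of~\cite{Kal90,Cas};
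\item Lemma~\ref{lem:intersection} is a probabilistic relative of F\"uredi's theorem on kernels of sunflowers~\cite{Fur};
\item representations like Lemma~\ref{lem:interpret} are known for arrays indexed by trees and other nested sets~\cite{AuP,CrT,JLSY};
\item recursive truncation criteria for multiple Poisson sums go back to Kallenberg and Szulga~\cite{KS}; for the planar criterion see~\cite[Proposition~9.25]{Kal05} and its correction in~\cite{BCDS}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We write $[n]\df\{1,\ldots,n\}$, $\N\df\{1,2,\ldots\}$, $\R\df[0,\infty)$ and $(N)_k\df N(N-1)\cdots(N-k+1)$. Lebesgue measure is $\lambda$, and $\sim$ means equality in law. The basic random objects are set in bold face. The dimension $d\geq1$ is fixed throughout.

\subsection{Exchangeable arrays and theons}

Let $\mathcal E_r^+\df[0,1]^{2^{[r]}}$ be the cube with one coordinate for each subset of $[r]$, including the empty one. If $\zeta$ is a family of numbers indexed by the finite subsets of a set $V$, and $\vec v=(v_1,\ldots,v_r)$ consists of distinct elements of $V$, let
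\[
\vec v^{\,*}(\zeta)\df\bigl(\zeta_{\{v_p\,:\,p\in I\}}\bigr)_{I\subseteq[r]}\in\mathcal E_r^+ .
\]
A theon assigns to each $r$-ary predicate a measurable subset of such a cube, with the empty coordinate omitted. We use real-valued functions in place of sets. The existence theorem for theons in~\cite[\S 5]{CR} rests on the following result.

\begin{theorem}[Hoover~\cite{Hoo}; see~{\cite[Theorem~7.22]{Kal05}}]\label{thm:hoover}
Let $\rn Y$ be a random array with values in a Polish space, indexed by the finite sequences $\vec n$ of distinct positive integers. Suppose that its law is invariant under permutations of $\N$. Then there are Borel functions $\chi_r$ on $\mathcal E_r^+$ such that
$\rn Y\sim\bigl(\chi_{|\vec n|}(\vec n^{\,*}(\rn\zeta))\bigr)_{\vec n}$,
where the $\rn\zeta_I$, for finite $I\subseteq\N$, are independent and uniform in $[0,1]$.
\end{theorem}

The empty sequence is allowed here. To reduce to the version without it, append $\rn Y_\emptyset$ to every $\rn Y_{(n)}$. The appended value is represented by a function of $(\rn\zeta_\emptyset,\rn\zeta_{\{n\}})$ that is the same for all $n$, so it is a.s.\ a function of $\rn\zeta_\emptyset$.

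\subsection{Exchangeable measures}

A \emph{dyadic permutation} is a bijection of $\R$ that, for some $n\geq0$, permutes finitely many of the intervals $[i2^{-n},(i+1)2^{-n})$ by translations and fixes all other points. Dyadic permutations form a countable group $\G$. A map $g$ of $\R$ acts on $\R^d$ coordinatewise, and $g\mu$ denotes the image of a measure $\mu$.

\begin{definition}
A measure on $\R^d$ is \emph{locally finite} if it is finite on bounded sets. A random measure $\rn\xi$ is (jointly) \emph{exchangeable} if $g\rn\xi\sim\rn\xi$ for all $g\in\G$.
\end{definition}

For $a\in\N$, the \emph{$n$th shuffle of $[0,a)$} is a uniformly random permutation $\rn g_n$ of its $a2^n$ dyadic intervals of length $2^{-n}$, independent of everything else. We will often use this evident fact:
\begin{equation}\label{eq:shuffle}
\parbox{0.85\textwidth}{for distinct $s_1,\ldots,s_N\in[0,a)$, the vector $(\rn g_ns_1,\ldots,\rn g_ns_N)$ converges in law to a vector of independent uniform points of $[0,a)$.}
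\end{equation}

All countable sets that we derive from a measure are given by Borel conditions. By the Lusin--Novikov theorem they can be enumerated by Borel functions, and we do so without further comment.

An \emph{$n$-pattern} is a surjection $\omega\colon[d]\to[n+\ell]$ with $\ell\geq0$. For $t\in\R^n$, let $\mu_{\omega,t}$ be the image of $\delta_t\otimes\lambda^\ell$ under the map $y\mapsto(y_{\omega(1)},\ldots,y_{\omega(d)})$. Thus some coordinates are pinned to the entries of $t$, while the others run through $\ell$ \emph{free} variables.

\begin{example}[the plane]\label{ex:plane}
For $d=2$ the measures $\mu_{\omega,t}$ are the point masses, Lebesgue measure on a horizontal or a vertical line, Lebesgue measure on the diagonal, and $\lambda^2$. Kallenberg's theorem~\cite[Theorem~9.24]{Kal05} writes an exchangeable measure as a combination of these. It uses a marked Poisson process of centres on $\R$, a separate marked Poisson process of leaves for each centre, and a marked Poisson process of dust on $\R^2$. The atoms join two centres (possibly equal), or a centre and one of its leaves, or the two coordinates of a dust point.
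\end{example}

\section{Blocks and nested theons}\label{sec:nested}

We first define a deterministic index set. A block stands for a group of $m$ vertices that exist only together, and only through a certain set of earlier blocks.

\begin{definition}\label{def:blocks}
\emph{Blocks} are defined by recursion on their \emph{depth} $h=0,\ldots,d-1$. A block $b$ will have a \emph{parent} $P(b)$ and a \emph{size} $m(b)$. A finite set $S$ of blocks is \emph{closed} if $P(b)\subseteq S$ for all $b\in S$, and its size is $\|S\|\df\sum_{b\in S}m(b)$. A block of depth $h$ is a quadruple
\[
b=(S,m,j,i),
\]
where $S=P(b)$ is a closed set of size $h$, $m=m(b)\in[d-h]$, and $j,i\in\N$ are its \emph{sort} and \emph{index}. The members of a closed set of size $h$ have depth less than $h$, so the recursion is legitimate. The blocks with given $S,m,j$ form the \emph{family} $(S,m,j)$. The countable set of all blocks is $\B$.

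A \emph{frame} is a sequence $\vec b=(b_1,\ldots,b_r)$, $r\geq0$, of distinct blocks of total size at most $d$ with $P(b_p)\subseteq\{b_1,\ldots,b_{p-1}\}$ for all $p$. Its \emph{shape} $\sigma(\vec b)$ records, for each $p$, the size and sort of $b_p$ and the set $\{q\mid b_q\in P(b_p)\}$. It does not record the indices.
\end{definition}

\begin{definition}\label{def:nested}
A \emph{nested theon} $f$ consists of Borel functions $f_{\sigma,\omega}\colon\mathcal E_r^+\to\R$, one for each shape $\sigma$ and each $n$-pattern $\omega$, where $r$ is the length and $n$ the total size of $\sigma$.

For every family $(S,m,j)$ take an independent Poisson process of unit intensity on $\R^m$. Let the \emph{label} $\rn\tau_{(S,m,j,i)}$ be its point with the $i$th smallest maximal coordinate. We call such a system of labels \emph{standard}. Independently, let $\rn\zeta_I$, for finite $I\subseteq\B$, be independent and uniform in $[0,1]$. Put
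\begin{equation}\label{eq:rep}
\rn\xi_f\df\sum_{\vec b}\sum_\omega f_{\sigma(\vec b),\omega}\bigl(\vec b^{\,*}(\rn\zeta)\bigr)\,\mu_{\omega,\rn\tau(\vec b)},
\end{equation}
where $\vec b$ runs over all frames and $\rn\tau(\vec b)$ is the concatenation of the labels of $b_1,\ldots,b_r$.
\end{definition}

\begin{example}[the plane, continued]
Let $d=2$. The empty frame gives the diagonal and $\lambda^2$. One block of size $1$ gives lines and loops. Two blocks of depth $0$ give the graphon part, a block and its child give the stars, and one block of size $2$ gives the dust. The marks in Example~\ref{ex:plane} correspond to the sort together with the uniform variables.
\end{example}

\begin{example}[triples]
Forgetting sorts and the order of enumeration, a shape of total size $n$ is a preorder on $n$ points. There are nine preorders on three points. Three incomparable points give a hypergraphon. A chain gives leaves of leaves. One point above two others gives a Poisson process of leaves for every pair of centres. Two points above a third give a private graphon on the leaves of each centre.

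Every preorder does occur. Take a shape $\sigma$ of size $d$, let $f_{\sigma,\mathrm{id}}\equiv1$, and let all other functions vanish. The result is a locally finite point process. Intersecting the coordinate sets of all atoms that use the labels of a block $b$ leaves exactly the labels of $P(b)\cup\{b\}$. So the preorder can be read off from the measure.
\end{example}

\begin{theorem}[Existence]\label{thm:existence}
For a locally finite random measure $\rn\xi$ on $\R^d$ the following are equivalent.
\begin{enumerate}
\item $\rn\xi$ is exchangeable.
\item $\varphi\rn\xi\sim\rn\xi$ for every Borel map $\varphi\colon\R\to\R$ that preserves $\lambda$.
\item $\rn\xi\sim\rn\xi_f$ for some nested theon $f$.
\end{enumerate}
\end{theorem}

To complete the classification we must say for which $f$ the series~\eqref{eq:rep} is locally finite.

\begin{definition}\label{def:load}
Fix a nested theon $f$. A \emph{marked set} $x$ is a closed set $S$ of size at most $d$ together with marks $x_I\in[0,1]$, $I\subseteq S$. Let
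\[
w(x)\df\min\Bigl\{1,\ \sum_{\vec b,\omega}f_{\sigma(\vec b),\omega}(\vec b^{\,*}(x))\Bigr\},
\]
where the finite sum is over the frames that enumerate $S$.

The \emph{random extension} $\rn M_x$ is built as follows. Start with $S$. For $h=0,\ldots,d-1$, and for every family whose parent has size $h$ and is already present, add a Poisson(1) number of further blocks of that family. Then give an independent uniform mark to each finite set of blocks not contained in $S$. We write $\E_x,\P_x$ for this experiment. In what follows, $y$ and $z$ range over the closed subsets of $\rn M_x$ of size at most $d$, with their marks.

Define the \emph{load} $\Lambda(x)\in[0,\infty]$ by downward induction on the size. Call $y$ \emph{heavy} if $\Lambda(y)>1$. Let $u(y)\df1$ if $y$ is heavy and $u(y)\df w(y)$ otherwise, and put
\begin{equation}\label{eq:load}
\Lambda(x)\df w(x)+\E_x\sum_{y\supsetneq x}u(y)\,\mathbf 1\bigl[\text{there is no heavy $z$ with }x\subsetneq z\subsetneq y\bigr].
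\end{equation}
\end{definition}

Since all factorial moments of Poisson(1) equal $1$, the expectation in~\eqref{eq:load} is a countable sum of integrals over cubes.

\begin{theorem}[Local finiteness]\label{thm:finite}
The measure $\rn\xi_f$ is a.s.\ locally finite if and only if, for every closed set $S$ of size at most $d$, the load $\Lambda(x)$ is finite for almost every marking $x$ of $S$.
\end{theorem}

\section{Edges and anchors}\label{sec:anchors}

In this section $\rn\xi$ is exchangeable and locally finite.

\subsection{Reduction to weighted hypergraphs}

Call a locally finite measure \emph{flat} if it is a countable sum
\begin{equation}\label{eq:flat}
\sum_{t,\omega}c(t,\omega)\,\mu_{\omega,t},\qquad c\geq0,
\end{equation}
where each $t$ has distinct entries. Renumbering the entries of $t$ or the free variables, and changing $\omega$ accordingly, does not change $\mu_{\omega,t}$. Pairs that are not related in this way give mutually singular measures. So there is a unique choice of $c$ that is invariant under renumbering, and we always use it. The same holds for restrictions to $[0,a)^d$.

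Let $\nu$ be a finite measure on $[0,a)^d$. Let $A$ be the countable set of those $s$ for which the points having a coordinate equal to $s$ carry positive mass. Choose independent uniform points $\rn U(s)\in[0,a)$ for $s\in A$. For $x\in[0,a)^d$, replace each coordinate $s\in A$ by $\rn U(s)$, and replace the distinct remaining coordinates by independent uniform points. Let $K_x$ be the law of the result, given $\rn U$, and put
\[
\nu^\sharp\df\int K_x\,\nu(dx).
\]
Each $K_x$ is the restriction of some $a^{-\ell}\mu_{\omega,t}$, and only countably many pairs $(t,\omega)$ occur. Hence $\nu^\sharp$ is a.s.\ the restriction of a flat measure.

\begin{lemma}\label{lem:flat}
For $a\in\N$, the restriction $\rn\nu$ of $\rn\xi$ to $[0,a)^d$ satisfies $\rn\nu\sim\rn\nu^\sharp$. Consequently $\rn\xi$ is a.s.\ flat.
\end{lemma}

\begin{proof}
First let $\nu$ be deterministic, and let $\psi\geq0$ be continuous on $[0,a]^d$. By~\eqref{eq:shuffle} and bounded convergence,
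\[
\E\Bigl(\int\psi\,d(\rn g_n\nu)\Bigr)^p=\int\E\prod_{q=1}^p\psi(\rn g_nx^q)\,d\nu^{\otimes p}
\longrightarrow\int\E\prod_{q=1}^p\psi(\rn Vx^q)\,d\nu^{\otimes p},
\]
where $\rn V$ sends the distinct coordinates of $x^1,\ldots,x^p$ to independent uniform points. For $\nu^{\otimes p}$-almost every tuple, every coordinate shared by $x^q$ and $x^{q'}$ with $q\neq q'$ lies in $A$. So the limit equals $\E(\int\psi\,d\nu^\sharp)^p$. These variables are uniformly bounded, so $\int\psi\,d(\rn g_n\nu)$ converges in law to $\int\psi\,d\nu^\sharp$.

Now condition on $\rn\nu$ and use $\rn g_n\rn\nu\sim\rn\nu$. We find that $\rn\nu$ and $\rn\nu^\sharp$ have the same Laplace functional, and hence the same law. Thus a.s.\ every restriction of $\rn\xi$ to a cube $[0,a)^d$ has the form~\eqref{eq:flat}. By uniqueness the coefficients agree for different $a$.
\end{proof}

For a finite set $e\subseteq\R$, let $\mass(e)$ be the sum of $c(t,\omega)$ over all enumerations $t$ of $e$ and all $\omega$. Call $e$ an \emph{edge} if $\mass(e)>0$, and let
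\[
E_j\df\{e\mid\mass(e)\geq1/j\}.
\]
Edges have at most $d$ elements. For $a\geq1$ the masses of the edges inside $[0,a)$ add up to at most $\rn\xi([0,a)^d)$. So each $E_j$ has only finitely many members in any bounded set. These notions are \emph{equivariant}: the edges of $g\rn\xi$ are the images under $g$ of the edges of $\rn\xi$, with the same masses.

\subsection{Anchors}

The \emph{vertices}, meaning the elements of edges, may be dense in $\R$, because a vertex near the origin may have all its edges far away. We need an equivariant way to sort them into locally finite classes.

\begin{definition}
Let $J_n\df[n,n+1)$. For a finite set $S\subseteq\R$ put
\[
\rho_j(S)\df\liminf_{N\to\infty}\frac1N\bigl|\{n<N\mid S\subseteq e\subseteq S\cup J_n\text{ for some }e\in E_j\}\bigr|.
\]
Call $S$ an \emph{anchor} if $\rho_j(S)>0$ for some $j$. Its \emph{rank} is the least $j$ with $\rho_j(S)\geq1/j$.
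\end{definition}

The rank exists because $\rho_j(S)$ increases with $j$. Every edge is an anchor, and every anchor lies in an edge. An element of $\G$ moves only a bounded set, so the functions $\rho_j$ are equivariant.

\begin{lemma}\label{lem:locfin}
Almost surely, for all $a,j\in\N$ only finitely many anchors of rank at most $j$ lie in $[0,a)$.
\end{lemma}

\begin{proof}
For $n\geq a$ let $N_n$ be the number of members of $E_j$ contained in $[0,a)\cup J_n$. This is an exchangeable sequence of finite integers. By de Finetti's theorem there is a.s.\ a probability measure $\kappa$ on the non-negative integers such that, for every $p$, the averages of $\min\{p,N_n\}$ converge to $\int\min\{p,x\}\,\kappa(dx)$.

Let $S_1,\ldots,S_p\subseteq[0,a)$ be distinct anchors of rank at most $j$, so that $\rho_j(S_q)\geq1/j$. If $n\geq a$ and $S_q\subseteq e\subseteq S_q\cup J_n$, then $e\cap[0,a)=S_q$. Hence at most $\min\{p,N_n\}$ of the sets $S_q$ have such an edge $e\in E_j$. Averaging over $n$ gives
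\[
\frac pj\leq\int\min\{p,x\}\,\kappa(dx).
\]
The right side is $o(p)$ as $p\to\infty$. So $p$ is bounded.
\end{proof}

\begin{lemma}\label{lem:intersection}
Almost surely, the intersection of any anchor with any edge is an anchor.
\end{lemma}

\begin{proof}
Fix $j$ and a finite union $D$ of dyadic intervals. Choose $a\in\N$ with $D\subseteq[0,a)$, and let $\G_D\leq\G$ be the subgroup fixing $D$ pointwise. By Lemma~\ref{lem:locfin}, there are only finitely many anchors of rank at most $j$ inside $D$. List all their subsets as $R_1,R_2,\ldots$, by a fixed Borel rule that depends only on this collection of sets. The list does not change when $\rn\xi$ is replaced by $g\rn\xi$ with $g\in\G_D$.

Fix $q$. For $Z\subseteq\R\setminus D$, let $Y(Z)$ be the indicator of the event that $R_q$ exists and $R_q\subseteq e\subseteq R_q\cup Z$ for some $e\in E_j$. Let $\rho\df\rho_j(R_q)$, or $\rho\df0$ if $R_q$ does not exist. By equivariance,
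\[
(Y(gZ),\rho)\sim(Y(Z),\rho)\qquad(g\in\G_D),
\]
and the sequence $(Y(J_n))_{n\geq a}$ is exchangeable. Its limiting frequency is $\rho$. So de Finetti's theorem gives $\P[Y(J_a)=1,\ \rho=0]=0$.

Let $Z$ be a finite union of dyadic intervals, disjoint from $D$, with $\lambda(Z)\leq1$. Some $g\in\G_D$ maps $Z$ into $J_a$. As $Y$ is monotone in $Z$, we obtain $\P[Y(Z)=1,\ \rho=0]=0$. Discard these null events for the countably many choices of $j,D,q,Z$.

Now let $S$ be an anchor and $e$ an edge. Choose $j$ such that $S$ has rank at most $j$ and $e\in E_j$. Choose disjoint $D\supseteq S$ and $Z\supseteq e\setminus S$ as above. Then $S\cap e=R_q$ for some $q$, and $e$ shows that $Y(Z)=1$. Hence $\rho_j(S\cap e)>0$.
\end{proof}

\begin{definition}
The \emph{closure} $\cl(v)$ of a vertex $v$ is the intersection of all edges containing $v$. The \emph{class} of $v$ is the set of vertices with the same closure.
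\end{definition}

If $u\in\cl(v)$, then every edge through $v$ contains $u$, so $\cl(u)\subseteq\cl(v)$. Thus ``$u\in\cl(v)$'' is a preorder on the vertices. Its equivalence classes are the classes just defined, and all edges and closures are down-sets in it. Since edges are finite, $\cl(v)$ is an intersection of finitely many edges. Lemma~\ref{lem:intersection} therefore gives the following.

\begin{corollary}\label{cor:closure}
Almost surely, the closure of every vertex is an anchor.
\end{corollary}

\section{Existence}\label{sec:existence}

\subsection{Hierarchies}

\begin{definition}
A \emph{hierarchy} $H$ is a countable set of \emph{cells} with the following data. A cell $c$ is a tuple of $m(c)\geq1$ distinct points of $\R$, and different cells have no entry in common. Each cell has a sort in $\N$ and a parent $P(c)$. The parent is a closed finite set of cells with $c\notin P(c)$ and $\|P(c)\|+m(c)\leq d$. Closed sets, sizes, families, frames and shapes are defined as for blocks, and the depth of $c$ is $\|P(c)\|$. Every frame $\vec c$ has weights $W(\vec c,\omega)\in\R$.

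We require that each family $(S,m,j)$ with $\|S\|+m\leq d$ be infinite and have finitely many cells in each bounded cube. The \emph{measure of $H$} is $\sum_{\vec c,\omega}W(\vec c,\omega)\mu_{\omega,t(\vec c)}$, where $t(\vec c)$ is the concatenation of the cells. The \emph{rate} of a family $(S,m,j)$ is the limit, if it exists, of $a^{-m}$ times its number of cells in $[0,a)^m$, as $a\to\infty$ through $\N$.
\end{definition}

The frames of a given shape form a locally finite marked point set, and these sets determine $H$. This defines the Borel structure. The group $\G$ acts on the entries of cells, and a random hierarchy is \emph{exchangeable} if its law is invariant.

\begin{lemma}\label{lem:hierarchy}
Every exchangeable locally finite $\rn\xi$ is the measure of an exchangeable hierarchy (on a larger probability space) in which every family contains a Poisson process of unit intensity.
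\end{lemma}

\begin{proof}
Order each class uniformly at random, independently, and take the resulting tuples as cells. If $c$ is the class of $v$, let $P(c)$ consist of the other classes inside $\cl(v)$, and let the sort of $c$ be the rank of $\cl(v)$. The rank is defined by Corollary~\ref{cor:closure}. Different cells have different closures, so Lemma~\ref{lem:locfin} shows that every family is locally finite.

Every edge is the set of entries of a closed set of cells. For a frame $\vec c$ of total size $n$, put $W(\vec c,\omega)\df n!\,c(t(\vec c),\omega)/N$, where $N$ is the number of frames with the same cells. The measure $\sum_\omega c(t,\omega)\mu_{\omega,t}$ does not depend on the enumeration $t$ of an edge. So these weights give back the sum~\eqref{eq:flat}, which is $\rn\xi$.

Finally, for $h=0,\ldots,d-1$ in turn, enlarge every family $(S,m,j)$ with $\|S\|=h$ and $m\leq d-h$ by an independent Poisson process of unit intensity on $\R^m$. Here $S$ may contain cells added earlier. Frames that contain a new cell get weight $0$. The conditional law of each step is equivariant, so the result is exchangeable.
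\end{proof}

\subsection{Separating the labels from the structure}

Let $\rn H$ be an exchangeable hierarchy. Fix a bound $j_0$, which we will always take at least as large as the finitely many sorts under consideration. For $a\in\N$, let $\rn H_a$ consist of the cells $c$ such that all members of $P(c)\cup\{c\}$ have sort at most $j_0$ and entries in $[0,a)$, with their parents, sorts and weights. By induction on the depth, $\rn H_a$ is finite.

Let $\rn H_a^\sharp$ be obtained by replacing all entries with independent uniform points of $[0,a)$. We have $\rn g_n\rn H_a\sim\rn H_a$ for every shuffle, so~\eqref{eq:shuffle} gives
\begin{equation}\label{eq:relabel}
\rn H_a^\sharp\sim\rn H_a .
\end{equation}
In particular, different cells a.s.\ have different maximal entries. Rank each family by maximal entry, and define a bijection $\iota$ from $\B$ onto the cells by recursion:
\[
\iota(S,m,j,i)\df\text{the $i$th cell of the family }(\iota S,m,j).
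\]
Write $\rn\tau_b\df\iota(b)$ and $\rn X_{\vec b,\omega}\df W(\iota\vec b,\omega)$. The measure of $\rn H$ is then
\begin{equation}\label{eq:coordinates}
\sum_{\vec b,\omega}\rn X_{\vec b,\omega}\,\mu_{\omega,\rn\tau(\vec b)} .
\end{equation}

The same recursion inside $\rn H_a$ defines a partial map $\iota_a$. On any finite closed subset of $\B$ it agrees with $\iota$ with probability tending to $1$ as $a\to\infty$. By~\eqref{eq:relabel}, we may compute the law of anything derived from $\iota_a$ in $\rn H_a^\sharp$. There, because different cells have independent entries, the following holds conditionally on $\rn H_a$.

\begin{itemize}
\item[$(*)$] The rankings of the families are independent and uniform. Given all rankings, the ranked sequences of tuples in the different families are independent. In a family of $N$ cells of size $m$, this sequence has the law of $N$ independent uniform points of $[0,a)^m$, ranked by maximal coordinate.
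\end{itemize}

Note that the rankings determine which cell of $\rn H_a$ is matched with which block. So they also determine the weights and the family sizes seen through $\iota_a$.

\begin{lemma}\label{lem:rates}
Almost surely, every family of $\rn H$ has a finite rate.
\end{lemma}

\begin{proof}
Fix a family $(S,m,j)$ of $\B$, and let $\Pi$ be the family $(\iota S,m,j)$, viewed as a point process on $\R^m$. Let $\Pi_a$ be the family $(\iota_aS,m,j)$ of $\rn H_a$, taken empty if $\iota_aS$ is undefined, and let $N_a$ be its cardinality. With probability tending to $1$, $\Pi_a$ is the restriction of $\Pi$ to $[0,a)^m$. By $(*)$, given $N_a$ it consists of $N_a$ independent uniform points.

The number of points of $\Pi_a$ in $[0,1)^m$ is therefore conditionally binomial with parameters $N_a$ and $a^{-m}$. These numbers are tight, since $\Pi$ is locally finite. Hence the variables $N_a/a^m$ are tight, and along a subsequence they converge in law. By the Poisson limit theorem, $\Pi$ is a mixture of Poisson processes with finite constant intensities. The law of large numbers gives the claim.
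\end{proof}

\begin{lemma}\label{lem:unit}
Every exchangeable locally finite $\rn\xi$ is the measure of an exchangeable hierarchy in which a.s.\ all rates equal $1$.
\end{lemma}

\begin{proof}
Start from the hierarchy of Lemma~\ref{lem:hierarchy}. By Lemma~\ref{lem:rates} its rates $R(S,m,j)$ lie in $[1,\infty)$, and they are equivariant. For each $S$ and $m$, cut $\R$ into consecutive intervals $\Theta_1,\Theta_2,\ldots$ of lengths $R(S,m,1),R(S,m,2),\ldots$. For every cell of the family $(S,m,j)$ choose an independent uniform point $\theta\in\Theta_j$, and change the sort of the cell to $\lfloor\theta\rfloor+1$. Keep all parents and weights.

The new family $(S,m,j')$ is contained in finitely many old families, so it is locally finite. By the law of large numbers its rate is $\sum_j\lambda(\Theta_j\cap[j'-1,j'))=1$. The measure and exchangeability are preserved.
\end{proof}

An \emph{embedding} is an injective map that preserves sizes and sorts and satisfies $P(\kappa b)=\kappa P(b)$. Embeddings send frames to frames of the same shape. Call an array $\rn X=(\rn X_{\vec b,\omega})$ \emph{homogeneous} if $(\rn X_{\kappa\vec b,\omega})_{\vec b,\omega}\sim\rn X$ for every embedding $\kappa\colon\B\to\B$.

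\begin{lemma}\label{lem:separate}
If all rates of $\rn H$ equal $1$, then $\rn X$ is homogeneous, and $\rn\tau$ is standard and independent of $\rn X$.
\end{lemma}

\begin{proof}
Let $K\subseteq\B$ be finite and closed, and work in $\rn H_a^\sharp$ conditionally on $\rn H_a$. For an embedding $\phi$ of $K$ into $\rn H_a$, let
\[
\pi(\phi)\df\prod\frac1{(N)_k},
\]
where the product is over the families of $\rn H_a$ that meet $\phi K$, and a family has $N$ cells of which $k$ lie in $\phi K$. This is the probability of obtaining $\phi$ by sampling cells without replacement, parents first. Hence $\sum_\phi\pi(\phi)\leq1$.

By $(*)$, the probability that $\iota_a|_K=\phi$ is $\pi(\phi)$ if the required ranks exist in these families, and is $0$ otherwise. Since $\pi$ does not involve indices, the same is true of $\iota_a\circ\kappa|_K$ for any embedding $\kappa\colon\B\to\B$. So the laws of both maps are bounded by $\pi$. Both maps are defined with probability tending to $1$, and therefore the expected total variation distance between their conditional laws tends to $0$. Reading off the weights and letting $a\to\infty$ shows that $\rn X$ and $(\rn X_{\kappa\vec b,\omega})$ have the same law on the frames in $K$. This proves homogeneity.

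Next take finitely many families of $\B$ with parents in $K$, and an integer $M$. The map $\iota_a$ sends them to distinct families of $\rn H_a$. Condition on $\rn H_a$ and on the rankings, which fixes the weights on $K$ and the cardinalities $N$ of these families. By $(*)$, the first $M$ tuples of these families are independent, and each is distributed as the first $M$ of $N$ uniform points in $[0,a)^m$. We have $N/a^m\to1$ in probability. So this conditional law converges in probability to the law of the first $M$ points of independent Poisson processes of unit intensity. The limit is deterministic, which proves both that $\rn\tau$ is standard and that it is independent of $\rn X$.
\end{proof}

\subsection{Interpreting the hierarchy in a pure set}

It remains to represent the array $\rn X$, which is a dense object. We turn it into an exchangeable structure on $\N$ with one real-valued predicate for every pair $(\sigma,\omega)$.

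\begin{lemma}\label{lem:interpret}
For every homogeneous $\R$-valued array $\rn X$ there is a nested theon $f$ with
$\rn X\sim\bigl(f_{\sigma(\vec b),\omega}(\vec b^{\,*}(\rn\zeta))\bigr)_{\vec b,\omega}$.
\end{lemma}

\begin{proof}
For a shape $\sigma$ of length $r$ and distinct $n_1,\ldots,n_r\in\N$, there is a unique frame $\vec b(\sigma,\vec n)$ of shape $\sigma$ whose $p$th block has index $n_p$. Put
\[
\rn Y_{\vec n}\df\bigl(\rn X_{\vec b(\sigma,\vec n),\omega}\bigr)_{\sigma,\omega},
\]
with $\sigma$ running over the shapes of length $|\vec n|$. These values lie in the Polish space of countable sequences from $\R$. A permutation $\pi$ of $\N$ acts on $\B$ by the recursion $\pi(S,m,j,i)\df(\pi S,m,j,\pi(i))$. This map is an embedding, and it sends $\vec b(\sigma,\vec n)$ to $\vec b(\sigma,\pi\vec n)$. So $\rn Y$ is exchangeable. Let $\chi_r$ be given by Theorem~\ref{thm:hoover}, and let $f_{\sigma,\omega}$ be the $(\sigma,\omega)$-coordinate of $\chi_r$.

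The array $\rn Y$ sees only frames with distinct indices, and it uses the same index for many different blocks. Homogeneity removes both defects. Fix an injection $\beta\colon\B\to\N$, and define an embedding by
\[
\kappa(b)\df(\kappa S,m,j,\beta(b))\qquad\text{for }b=(S,m,j,i).
\]
Then $\kappa\vec b=\vec b(\sigma(\vec b),\beta\vec b)$ for every frame $\vec b$. Hence, with $\rn\zeta'$ denoting the variables of Theorem~\ref{thm:hoover},
\[
\rn X\sim(\rn X_{\kappa\vec b,\omega})_{\vec b,\omega}
=\bigl(\rn Y_{\beta\vec b}(\sigma(\vec b),\omega)\bigr)_{\vec b,\omega}
\sim\bigl(f_{\sigma(\vec b),\omega}((\beta\vec b)^*(\rn\zeta'))\bigr)_{\vec b,\omega}.
\]
Since $\beta$ is injective, the variables $\rn\zeta_I\df\rn\zeta'_{\beta(I)}$ are independent and uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Clearly 2 implies 1. Assume 1. By Lemmas~\ref{lem:unit} and~\ref{lem:separate}, $\rn\xi$ has the form~\eqref{eq:coordinates}, where $\rn X$ is homogeneous and $\rn\tau$ is standard and independent of $\rn X$. Lemma~\ref{lem:interpret} gives 3.

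For the last implication we show that $\varphi\rn\xi_f\sim\rn\xi_f$, whether or not $\rn\xi_f$ is locally finite. We have $\varphi\mu_{\omega,t}=\mu_{\omega,\varphi t}$, and $\varphi$ maps a Poisson process of unit intensity on $\R^m$ to another one. Let $\pi_{S,m,j}(i)$ be the rank of $\varphi\rn\tau_{(S,m,j,i)}$ in its transformed family. Define a random bijective embedding $\kappa$ and new variables by
\[
\kappa(S,m,j,i)\df(\kappa S,m,j,\pi_{S,m,j}(i)),\qquad
\rn\tau'_{\kappa b}\df\varphi\rn\tau_b,\qquad \rn\zeta'_{\kappa I}\df\rn\zeta_I .
\]
The action of $\kappa$ on the closed sets of size $h$ depends only on the families of depth less than $h$. These are independent of the families of depth $h$. By induction on $h$, the system $\rn\tau'$ is standard. Since $\kappa$ is a function of $\rn\tau$, the variables $\rn\zeta'_I$ are independent, uniform, and independent of $\rn\tau'$. Finally, $\varphi\rn\xi_f$ is the sum~\eqref{eq:rep} formed with $\rn\tau'$ and $\rn\zeta'$.
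\end{proof}

\section{Local finiteness}\label{sec:finite}

We keep the notation of Definition~\ref{def:load}. For a closed subset $y$ of a random extension, let
\[
T(y)\df\sum_{y'\supseteq y}w(y').
\]
If $\rn N$ is Poisson(1), then $\E[(\rn N)_k\,\psi(\rn N)]=\E\,\psi(\rn N+k)$ for all $\psi\geq0$. Applying this family by family, in order of depth, gives the Mecke formula
\begin{equation}\label{eq:mecke}
\E_x\sum_{y\supsetneq x}\Phi(y,\rn M_x)=\E_x\sum_{y\supsetneq x}\E_y\,\Phi(y,\rn M_y).
\end{equation}
It holds for every measurable $\Phi\geq0$ that does not depend on indices. In words, seen from a typical $y$, the whole extension is a fresh copy of $\rn M_y$.

Write $v(y)$ for the summand in~\eqref{eq:load}, and $Z\df\sum_{y\supsetneq x}v(y)$. Thus $0\leq v(y)\leq u(y)\leq1$ and $\Lambda(x)=w(x)+\E_xZ$.

\begin{lemma}\label{lem:heavy}
There is $c=c(d)>0$ such that $\P_x[T(x)\geq c]\geq c$ for every heavy $x$, and $\P_x[T(x)=\infty]\geq c$ whenever $\Lambda(x)=\infty$.
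\end{lemma}

\begin{proof}
We use downward induction on the size of $x$, decreasing $c$ at each of the at most $d$ steps. A set of size $d$ has load at most $1$, so there is nothing to prove for it. Suppose that $c\leq1$ works for all sets larger than $x$.

Let $Z_K$ be the part of $Z$ in which all blocks of $y\setminus x$ have sort at most $K$. Then $\gamma_K\df\E_xZ_K$ is finite and increases to $\E_xZ$. By~\eqref{eq:mecke},
\[
\E_xZ_K^2=\E_x\sum_y v(y)\,\E_yZ_K ,
\]
with $y$ restricted in the same way. To bound $\E_yZ_K$, split the sets $y'$ counted in $Z_K$ according to $z=y'\cap y$. There are at most $2^d$ choices of $z$. The blocks $b$ of $\rn M_y$ for which $P(b)\cup\{b\}$ avoids $y\setminus z$ form a copy of $\rn M_z$, and this copy contains exactly the relevant $y'$.

If $z=x$, the expected contribution is $\gamma_K$. If $z\supsetneq x$, the term $y'=z$ contributes at most $1$. The terms $y'\supsetneq z$ vanish if $z$ is heavy, and otherwise their expected sum is at most $\Lambda(z)\leq1$. Therefore
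\[
\E_xZ_K^2\leq\gamma_K(\gamma_K+2^{d+1}).
\]

Let $Z'$ be the part of $Z_K$ formed by the $y$ with $T(y)\geq c\,u(y)$. This inequality always holds if $y$ is not heavy, since then $u(y)=w(y)$. If $y$ is heavy, it has $\P_y$-probability at least $c$. By~\eqref{eq:mecke}, $\E_xZ'\geq c\gamma_K$. Each closed set has at most $2^d$ closed subsets, so
\[
cZ'\leq\sum_{y\supsetneq x}T(y)\leq2^d\,T(x).
\]
When $\gamma_K>0$, the Paley--Zygmund inequality for $Z'\leq Z_K$ now gives
\[
\P_x\bigl[T(x)\geq2^{-d-1}c^2\gamma_K\bigr]\geq\frac{c^2\gamma_K}{4(\gamma_K+2^{d+1})}.
\]
Let $x$ be heavy. Either $w(x)>1/2$, and then $T(x)>1/2$ surely, or $\gamma_K\geq1/4$ for large $K$. This proves the first claim with a smaller constant. If $\Lambda(x)=\infty$, then $\gamma_K\to\infty$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A bounded cube is covered by finitely many boxes, each of which is mapped into $[0,1)^d$ by an element of $\G$. Since $\rn\xi_f$ is exchangeable, it is a.s.\ locally finite if and only if $\rn\xi_f([0,1)^d)<\infty$ a.s. The blocks $b$ for which all labels of $P(b)\cup\{b\}$ have entries in $[0,1)$ form a copy of the random extension of the empty set, marked by $\rn\zeta_\emptyset$. A series of finite non-negative terms converges if and only if it does so after truncation at $1$. So the condition is that $T(\emptyset)<\infty$ a.s.

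Suppose that the loads are finite almost everywhere. We show by downward induction on the size that $T(x)<\infty$ holds $\P_x$-a.s.\ for almost every $x$. As $\E_xZ<\infty$, we have $Z<\infty$ a.s. The sets $y\supsetneq x$ with no heavy set strictly between $x$ and $y$ contribute at most $Z$ to $T(x)$. Every other $y$ contains a minimal heavy set $z\supsetneq x$. Each such $z$ has $v(z)=1$, so there are only finitely many of them. By~\eqref{eq:mecke} and the induction hypothesis, a.s.\ each has $T(z)<\infty$. Hence $T(x)<\infty$.

Conversely, suppose that the load is infinite on a set of markings of positive measure of some $S$. By Lemma~\ref{lem:heavy} and~\eqref{eq:mecke}, with positive probability the extension of the empty set contains a closed set $y$ with $T(y)=\infty$. Then $T(\emptyset)=\infty$.
\end{proof}

\section{Ergodicity and separate exchangeability}\label{sec:ergodic}

Call an exchangeable measure \emph{dissociated} if its restrictions to $[0,a)^d$ and $[a,2a)^d$ are independent for all $a\in\N$. Call a nested theon \emph{pure} if none of its functions depends on the coordinate indexed by $\emptyset$.

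\begin{theorem}\label{thm:ergodic}
For an exchangeable locally finite $\rn\xi$ the following are equivalent.
\begin{enumerate}
\item $\rn\xi\sim\rn\xi_f$ for a pure nested theon $f$.
\item $\rn\xi$ is dissociated.
\item The law of $\rn\xi$ is an extreme point of the set of exchangeable laws.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be pure. The two restrictions of $\rn\xi_f$ use the points of the depth-$0$ Poisson processes in the disjoint cubes $[0,a)^m$ and $[a,2a)^m$. Given these points, they use disjoint collections of deeper families and of variables $\rn\zeta_I$, $I\neq\emptyset$. Their conditional laws do not depend on the indices. So 1 implies 2.

Conditioning on $\rn\zeta_\emptyset$ in Theorem~\ref{thm:existence} shows that every exchangeable law is a mixture of laws of pure nested theons. An extreme law admits only trivial mixtures, so 3 implies 1.

Finally, suppose that a dissociated law is a mixture of dissociated laws $Q_s$. Let $\psi$ be a bounded measurable function of the restriction to $[0,a)^d$, and let $\psi'$ be its translate to $[a,2a)^d$. Computing $\E[\psi\psi']$ in two ways gives $\E_s(Q_s\psi)^2=(\E_sQ_s\psi)^2$. So $Q_s\psi$ is a.s.\ constant, and hence so is $Q_s$. Every mixture of exchangeable laws can be refined to a mixture of dissociated ones. So 2 implies 3.
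\end{proof}

A random measure is \emph{separately exchangeable} if its law is invariant when a different element of $\G$ is applied to each coordinate. Such measures are exchangeable, so they have the form~\eqref{eq:rep}. They are singled out as follows.

\begin{corollary}
An exchangeable locally finite $\rn\xi$ is separately exchangeable if and only if a.s., for all $i\neq i'$, we have $\rn\xi\{x_i=x_{i'}\}=0$ and there is no $s$ with both $\rn\xi\{x_i=s\}>0$ and $\rn\xi\{x_{i'}=s\}>0$.
\end{corollary}

\begin{proof}
Let $\rn\nu$ be the restriction to $[0,a)^d$, with $a$ large. If the condition holds, then each variable $\rn U(s)$ in $\rn\nu^\sharp$ is used in one coordinate only, and so is each free variable. Different maps on different coordinates therefore preserve the law of $\rn\nu^\sharp$, and Lemma~\ref{lem:flat} applies.

Conversely, put $\Delta(\nu)\df\nu\{x_i=x_{i'}\}+(\nu\otimes\nu)\{x_i=y_{i'}\}$, and apply the shuffle $\rn g_n$ to the $i$th coordinate alone. This preserves the law of $\Delta(\rn\nu)$. For any fixed $s,s'$ we have $\P[\rn g_ns=s']\leq2^{-n}$, so the new value of $\Delta$ tends to $0$ in probability. Hence $\Delta(\rn\nu)=0$ a.s.
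\end{proof}

\section{Limits of sparse hypergraphs}\label{sec:sampling}

For a finite $k$-uniform hypergraph ($k$-graph) $H$, let $\Smp(H,p)$ be obtained by keeping each vertex independently with probability $p$, taking the induced subgraph, and deleting isolated vertices. We regard the result up to isomorphism. A \emph{$k$-graph process} is a locally finite random measure on $\R^k$ that is a.s.\ the sum of unit masses at all orderings of the edges of a $k$-graph on $\R$. We write $\Gamma_a(\rn\xi)$ for the finite $k$-graph formed by its edges inside $[0,a)$.

\begin{theorem}\label{thm:sampling}
Let $Q_a$, $a\in\N$, be probability distributions on finite $k$-graphs without isolated vertices. The following are equivalent.
\begin{enumerate}
\item There are finite $k$-graphs $H_n$ and numbers $L_n\to\infty$ such that $\Smp(H_n,a/L_n)$ converges in law to $Q_a$ for every $a$.
\item There is a pure nested theon $f$, with $d=k$, such that $\rn\xi_f$ is a $k$-graph process and $\Gamma_a(\rn\xi_f)$ has law $Q_a$ for every $a$.
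\end{enumerate}
Moreover, if $L_n\to\infty$ and $H_n$ has $O(L_n^k)$ edges, then some subsequence converges as in 1.
\end{theorem}

\begin{proof}
We first compare two independent samples with two disjoint ones. Let $p\leq1/2$. Take independent random vertex sets $V_1,V_1',V^*$, which contain each vertex with probabilities $p$, $p$ and $p/(1-p)$. Then $(V_1,V^*\setminus V_1)$ is a pair of disjoint $p$-samples, and $(V_1,V^*\setminus V_1')$ is a pair of independent $p$-samples. They give the same pair of $k$-graphs unless $V_1\cup V_1'$ contains a non-isolated vertex of $H|_{V^*}$. This has probability at most
\begin{equation}\label{eq:coupling}
\E\min\{1,\ 2p\,|V(\Smp(H,2p))|\}.
\end{equation}

Assume 1. Give the vertices of $H_n$ independent uniform labels in $[0,L_n)$, obtaining a $k$-graph process $\rn\xi_n$. Its restriction to $[0,a)^k$ is $\Smp(H_n,a/L_n)$ with independent uniform labels, so it converges in total variation. The limits are consistent and define an exchangeable $k$-graph process $\rn\xi$. With $p=a/L_n$ the bound~\eqref{eq:coupling} tends to $0$, because the samples $\Smp(H_n,2p)$ are tight. So $\rn\xi$ is dissociated, and Theorem~\ref{thm:ergodic} gives 2.

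Assume 2, and let $\rn H_L\df\Gamma_L(\rn\xi_f)$ for $L\in\N$. As in~\eqref{eq:relabel}, its labels may be replaced by independent uniform points of $[0,L)$. So the $k$-graphs in $[0,a)$ and $[a,2a)$ are distributed as two disjoint $(a/L)$-samples of $\rn H_L$. For a fixed $k$-graph $G$, put
\[
q_L\df\P[\Smp(\rn H_L,a/L)\cong G\mid\rn H_L].
\]
Then $\E q_L=Q_a(G)$ for $L\geq a$. By~\eqref{eq:coupling} and dissociation, $\E q_L^2\to Q_a(G)^2$. Thus $q_L\to Q_a(G)$ in probability. Along a subsequence this holds a.s.\ for all $a$ and $G$ at once, and almost any realization gives 1.

For the last claim, the expected number of edges of $\Smp(H_n,a/L_n)$ is bounded for each $a$. So these laws are tight, and a diagonal argument applies.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that exchangeable measures on $\R^d$ differ from dense theons in only two ways: vertices may depend on one another along a finite preorder, and they carry Poisson labels. We have not proved a uniqueness theorem. The closure preorder is determined by the measure, and equivalence of ordinary theons is characterized in~\cite{CR}. It should be possible to combine these facts with the equivalence theory of graphexes to decide when two nested theons define the same law.

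The proof relies on positivity when it passes to the locally finite families $E_j$. Signed exchangeable set functions, whose jumps are summable only after compensation, are not covered. It would be interesting to know whether their jumps are always organized by the same hierarchy.

Finally, Theorem~\ref{thm:sampling} describes the limit objects but gives no intrinsic distance between them. For $k\geq3$ such a distance would have to compare the nested levels of two hypergraphs at the same time, and we do not know a natural candidate.

\end{document}
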